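\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\feig}{\mathrm{Feig}}
\newcommand{\hypd}{\mathrm{dim_{hyp}}}
\renewcommand{\Re}{\operatorname{Re}}

\title[The dimension of the Feigenbaum Julia set]{A short proof that the Feigenbaum Julia set has dimension greater than $3/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the hyperbolic dimension of the Julia set of the Feigenbaum quadratic polynomial is greater than $3/2$. This contains the bound $1.49781$, which Dudko, Gorbovickis and Tucker obtained by a validated computation with a $2^{28}\times 2^{28}$ matrix. Our proof uses random compositions of inverse branches of the renormalization fixed point. Given the classical facts about this fixed point, its numerical part consists of solving eight equations to four decimal places and averaging over the solutions.
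\end{abstract}
\maketitle

\section{Introduction}

The Julia set of a quadratic polynomial can have Hausdorff dimension two \cite{Shi98}, but for a given non-hyperbolic polynomial the dimension is usually hard to estimate. A classical test case is the Feigenbaum polynomial
$$
p(z)=z^2+c_\feig,\qquad c_\feig=-1.401155\ldots,
$$
at which the real period doubling cascade accumulates. We denote its Julia set by $J_\feig$. The hyperbolic dimension $\hypd(J_\feig)$ is the least upper bound of the Hausdorff dimensions of the compact forward invariant sets on which $p$ is expanding. It does not exceed the Hausdorff dimension of $J_\feig$.

A.~Dudko and S.~Sutherland \cite{DS20} proved that the Hausdorff dimension of $J_\feig$ is less than two. By a theorem of A.~Avila and M.~Lyubich \cite{AL08}, the two dimensions therefore agree. In the other direction, G.~Levin and M.~Zinsmeister \cite{LZ13} found real quadratic Julia sets of dimension greater than $4/3$, and A.~Dudko, I.~Gorbovickis and W.~Tucker \cite[Theorem~1.1]{DGT22} showed that $\hypd(J_\feig)>1.49781$. Their proof, the only one we know of, adapts the eigenvalue algorithm of C.~McMullen \cite{McM98}. It encloses $2^{26}$ tiles in interval arithmetic and bounds the spectral radius of a matrix with $2^{29}$ nonzero entries, which took about $200$ hours of processor time. We give a proof that can be checked with a pocket calculator, and obtain a slightly better bound.

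\begin{theorem}\label{main_theorem}
We have $\hypd(J_\feig)>3/2$. In particular, $\hypd(J_\feig)>1.49781$.
\end{theorem}

Two things make the computation small. First, we work with the fixed point of renormalization, so that the same few inverse branches serve on every scale. We compose them at random, with the scale performing a random walk of mean zero. Second, we never estimate the distortion of an individual branch numerically. We choose the probabilities so that the random image of the origin nearly has the mean value property for harmonic functions. The Koebe theorem then bounds the Lyapunov exponent in terms of data at the origin alone.

Unlike \cite{DGT22}, we use three classical facts about the fixed point: convergence of renormalization, H.~Epstein's description of its inverse, and O.~Lanford's approximation of it by a polynomial with ten coefficients. The last one is computer-assisted. None of them concerns dimension. We do not treat the other parameters studied in \cite{DGT22}.

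In Section~\ref{bounds_sec} we state a lower bound for the dimension in terms of a random system of inverse branches (Theorem~\ref{inequality_theorem}), and in Section~\ref{counting_sec} we prove it. Section~\ref{system_sec} describes the system that we use, and Section~\ref{numerics_sec} contains all the numerical data.

Several ingredients come from earlier work. Preimages of the half-planes under the fixed point were studied in \cite{Eps92,Buf99,DS20}. The dynamics on all scales at once is McMullen's tower \cite{McM96}, and passages between its levels are central to \cite{AL08}. Random walks on the levels, and their drift, were used for questions of measure in \cite{BKNS96,LS07}. The passage from entropy and Lyapunov exponent to a hyperbolic set follows a standard scheme that goes back to A.~Katok \cite{Kat80}.

\section{Lower bounds from random inverse branches}\label{bounds_sec}

\subsection{The renormalization fixed point}

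Put $c_k=p^{\circ 2^k}(0)$ and $g_k(z)=p^{\circ 2^k}(c_kz)/c_k$. The polynomials $g_k$ are even and decreasing on $[0,1]$, with $g_k(0)=1$ and $g_k(1)<0$. We use the following results.

\begin{enumerate}
\item[(F1)] (\cite{Sul92,McM96}) The maps $g_k$ converge uniformly on $[-1,1]$ to the Feigenbaum fixed point $g(z)=G(z^2)$ constructed in \cite{Lan82}. It is analytic, decreases on $[0,1]$, and satisfies
$$
g(z)=-\alpha\, g(g(\lambda z)),\qquad \lambda=-g(1)=0.399535\ldots,\qquad \alpha=1/\lambda .
$$
\item[(F2)] (\cite{Eps92}; see also \cite[Sections~2.2 and~3]{DS20}) The inverse of $G|_{[0,1]}$ extends to a bounded univalent function $U$ on $\C\setminus\bigl((-\infty,-\alpha]\cup[\alpha^2,\infty)\bigr)$.
\end{enumerate}

Numerical information about $g$ enters through the next lemma, which is read off from Lanford's estimate in the Appendix.

\begin{lemma}\label{lanford_lemma}
Let $X=\{t\in\C\colon |t|\le 2,\ |t-1|\le 2\}$ and
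\begin{align*}
G_0(t)=1&-1.5276330\,t+0.1048152\,t^2+0.0267057\,t^3-0.0035274\,t^4\\
&+0.0000816\,t^5+0.0000253\,t^6-0.0000026\,t^7 .
\end{align*}
On $X$ we have $|G-G_0|\le 2\cdot10^{-4}$, $|G'-G_0'|\le 4\cdot 10^{-4}$ and $U\circ G=\mathrm{id}$.
\end{lemma}

The function $U$ takes real values only on the real axis, where it decreases and vanishes at $1$. Hence the principal square root $u=\sqrt U$ is bounded and univalent on $\C\setminus\bigl((-\infty,-\alpha]\cup[1,\infty)\bigr)$. The maps $u$ and $-u$ are inverse branches of $g$, and they send $\C\setminus\R$ to disjoint subsets of $\C\setminus\R$. Inverting the functional equation on $(0,1)$ and continuing analytically, we get
\begin{equation}\label{functional_eq}
u(w)=\alpha\, u(u(-\lambda w)),\qquad w\in\C\setminus\R .
\end{equation}

\subsection{Elementary maps}

On the slit plane $\Omega=\C\setminus\{x\in\R\colon|x|\ge 3/4\}$ consider the three maps
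$$
A(w)=u(w),\qquad B(w)=u(-u(w)),\qquad C(w)=i\lambda\sqrt{-U(\alpha u(w))}.
$$
On each of the two half-planes, $C(w)=\pm\lambda u(\alpha u(w))$. An \emph{elementary map} of \emph{exponent} $n$ is one of the maps
$$
\pm\lambda^nA\quad(n\ge1),\qquad \pm\lambda^nB\quad(n\ge1),\qquad \pm\lambda^nC\quad(n\in\Z).
$$

\begin{lemma}\label{elementary_lemma}
Every elementary map sends $\Omega$ univalently into $\Omega$ and sends $\C\setminus\R$ into $\C\setminus\R$. The set $C(\Omega)$ lies in the upper half-plane $\HH$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lanford_lemma}, $G(0.4^2)>0.75$ and $G(1.4^2)<-1.4$, so $u$ maps $(-1.4,0.75)$ into $(0.4,1.4)$. Thus $A$ and $B$ are univalent on $\Omega$. They send non-real points to non-real points and real points into $(0.4,1.4)$. This suffices for $A$ and $B$, because $1.4\lambda<3/4$.

For real $w\in\Omega$ we have $1<\alpha u(w)<\alpha^2$. Hence $-U(\alpha u(w))$ is univalent on $\Omega$ and omits $(-\infty,0]$. It follows that $C$ is univalent with values in $\HH$.
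\end{proof}

\subsection{Construction of a lower bound}

A \emph{block} is a sequence of one or two elementary maps, listed in the order in which they are applied. We use the same letter for a block and for the composition of its terms.

\begin{definition}\label{system_def}
A \emph{balanced system} is a random block $f$ such that
\begin{enumerate}
\item no possible value of $f$ is an initial segment of another one;
\item the exponents of the terms of $f$ are integrable, and their sum has mean zero;
\item the distribution $\nu$ of $f(0)$ has compact support in $\Omega$ and is invariant under $w\mapsto-w$ and $w\mapsto\bar w$;
\item the Shannon entropy $h$ of $f$ and the number $L=-\E\log|f'(0)|$ are positive and finite.
\end{enumerate}
\end{definition}

To measure how far $\nu$ is from having the mean value property at the origin, put
$$
\Xi(w)=\frac{3-\sqrt{9-16w^2}}{3+\sqrt{9-16w^2}},\qquad w\in\Omega,
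$$
and
\begin{equation}\label{kappa_eq}
\kappa=9\left|\int\Xi\,d\nu\right|+7\left|\int\Xi^2\,d\nu\right|+7\int\frac{|\Xi|^3}{1-|\Xi|}\,d\nu .
\end{equation}

\begin{theorem}\label{inequality_theorem}
For every balanced system, $\hypd(J_\feig)\ge h/(L+\kappa)$.
\end{theorem}

\section{Counting inverse branches}\label{counting_sec}

The proof of Theorem~\ref{inequality_theorem} rests on two lemmas. The first one bounds the derivatives of long compositions, and the second one shows that no branch is counted twice.

\subsection{An approximate mean value inequality}

\begin{lemma}\label{mean_lemma}
For every univalent function $F\colon\Omega\to\C$,
$$
\int\log|F'|\,d\nu\ \ge\ \log|F'(0)|-\kappa .
$$
\end{lemma}

\begin{proof}
The function $\psi(\xi)=\frac32\,\xi/(1+\xi^2)$ maps the unit disk conformally onto $\Omega$, and $\Xi(\psi(\xi))=\xi^2$. Put $\Phi=F\circ\psi$ and write $\log\bigl(\Phi'(\xi)/\Phi'(0)\bigr)=\sum_{k\ge1}\gamma_k\xi^k$. Koebe's inequality \cite[Theorem~2.4]{Dur83} states that
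$$
\left|\frac{\xi\Phi''(\xi)}{\Phi'(\xi)}-\frac{2r^2}{1-r^2}\right|\le\frac{4r}{1-r^2},\qquad |\xi|=r<1 .
$$
By Cauchy's estimate, $k|\gamma_k|r^k\le 4r/(1-r^2)$. Taking $k=2m$ and $r^2=m/(m+1)$, we obtain
$$
|\gamma_{2m}|\le 2(1+1/m)^{m+1/2}\le4\sqrt2<6 .
$$
In $\log\bigl(\psi'(\xi)/\psi'(0)\bigr)=\log(1-\xi^2)-2\log(1+\xi^2)$, the coefficient of $\xi^2$ is $-3$ and all the others have modulus at most $1$. Subtracting, we get
$$
\log|F'(\psi(\xi))|-\log|F'(0)|=\Re\sum_{k\ge1}\beta_k\xi^k,
$$
where $|\beta_2|\le9$ and $|\beta_{2m}|\le7$ for $m\ge2$. Now integrate with respect to $\nu$. The odd terms vanish by symmetry, and the even terms add up to at most $\kappa$ in modulus.
\end{proof}

\subsection{Itineraries}

Let $S(z)=-\lambda z$ and $u_\ell=S^\ell\circ u\circ S^{-\ell}$ for $\ell\ge0$. On $\C\setminus\R$, equation \eqref{functional_eq} says that $u_1=-u\circ u$. Consequently $u_{\ell+1}=-u_\ell\circ u_\ell$.

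We record a composition of the maps $u$ and $-u$ as a word in the letters $+$ and $-$, written from left to right in the order of application. Different words of the same length map $\C\setminus\R$ to disjoint sets. Let $W^*$ be the word $W$ with its last letter changed. Then $u_\ell$ and $-u_\ell$ are given by the period doubling words $W_\ell$ and $W_\ell^*$ of length $2^\ell$, where
$$
W_0=+,\qquad W_{\ell+1}=W_\ell W_\ell^* .
$$
We write $[\ell]$ for a word that is equal to $W_\ell$ or to $W_\ell^*$.

Let $\varphi=\pm\lambda^nV$ be an elementary map, with $V\in\{A,B,C\}$. On each half-plane $C=\pm u_1\circ(-u)$, so there the map $S^{\ell-n}\circ\varphi\circ S^{-\ell}=\pm S^\ell\circ V\circ S^{-\ell}$ is given by a word of the form
\begin{equation}\label{words_eq}
[\ell]\quad(V=A),\qquad W_\ell^*\,[\ell]\quad(V=B),\qquad W_\ell^*\,[\ell+1]\quad(V=C).
\end{equation}
Now let $\varphi_1,\dots,\varphi_k$ be elementary maps with exponents $n_1,\dots,n_k$, whose sum is $\sigma$. Given an integer $m$, define the \emph{levels} $\ell_1=m$ and $\ell_{i+1}=\ell_i-n_i$, and assume that they are all nonnegative. On each half-plane the map
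\begin{equation}\label{branch_eq}
S^{m-\sigma}\circ\varphi_k\circ\dots\circ\varphi_1\circ S^{-m}
\end{equation}
is then given by a concatenation of words \eqref{words_eq} with $\ell=\ell_1,\dots,\ell_k$. We call it the \emph{itinerary} of the sequence.

\begin{lemma}\label{free_lemma}
For fixed $m$, $\sigma$ and half-plane, different sequences of elementary maps have different itineraries.
\end{lemma}

\begin{proof}
Define the \emph{depth} of a word as the largest $\ell$ for which it begins with $[\ell]$; the empty word has depth $-1$. A word of depth greater than $\ell$ begins with $W_\ell[\ell]$. Hence $W_\ell^*Y$ has depth $\ell$ for every word $Y$, and $[\ell]Y$ has depth $\ell$ whenever $Y$ has depth less than $\ell$.

Let $Y_i$ be the part of the itinerary that comes from $\varphi_i,\dots,\varphi_k$. The level drops after a map of type $A$ or $B$, so downward induction on $i$ shows that $Y_i$ has depth exactly $\ell_i$. If we delete the first $2^{\ell_i}$ letters of $Y_i$, the depth of what remains is less than $\ell_i$ for type $A$, equal to $\ell_i$ for type $B$, and greater than $\ell_i$ for type $C$. Thus $Y_i$ determines $\ell_i$, the type of $\varphi_i$, and $Y_{i+1}$. Since $\ell_{k+1}=m-\sigma$, the itinerary determines all types and exponents. Finally, once $\varphi_1,\dots,\varphi_{i-1}$ are known, the sign of $\varphi_i$ is determined by the last letter of its word.
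\end{proof}

\subsection{Construction of a hyperbolic set}

\begin{proof}[Proof of Theorem~\ref{inequality_theorem}]
Put $\chi=L+\kappa$. Since $u$ is bounded, we can fix $n\ge 1$ with $|\lambda^nA|\le1/2$ on $\Omega$. Then $Q=C\circ(\lambda^nA)$ maps $\Omega$ into a compact subset of a round disk $\Delta\Subset\HH$. Let $f_1,\dots,f_N$ be independent copies of $f$, and put
$$
F=Q\circ f_N\circ\dots\circ f_1 .
$$
Apply Lemma~\ref{mean_lemma} to $Q\circ f_N\circ\dots\circ f_2$, which is independent of $f_1$. The chain rule and induction on $N$ give
\begin{equation}\label{lyapunov_eq}
\E\log|F'(0)|\ge\log|Q'(0)|-N\chi .
\end{equation}

Fix a small $\varepsilon>0$ and let $m=\lceil\varepsilon N\rceil$. Call a value of $(f_1,\dots,f_N)$ \emph{good} if
\begin{enumerate}
\item[(a)] its probability is at most $e^{-(h-\varepsilon)N}$;
\item[(b)] all partial sums of the exponents of the elementary maps that make up $F$ lie in $[-m,m]$;
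\item[(c)] $|F'(0)|\ge e^{-(\chi+\varepsilon)N}$.
\end{enumerate}
By the strong law of large numbers, (a) and (b) hold with probability tending to $1$ as $N\to\infty$. Since $F(\Omega)\subset\Delta$, the variable $\log|F'(0)|$ is bounded above by a constant. So by \eqref{lyapunov_eq} and Markov's inequality, (c) holds with probability at least $\varepsilon/(\chi+\varepsilon)-o(1)$. For large $N$ there are therefore at least $e^{(h-2\varepsilon)N}$ good values. By condition (1) of Definition~\ref{system_def}, they give different sequences of elementary maps.

For a good value all levels lie in $[0,2m]$, so the total exponent $\sigma$ and the length $T$ of the itinerary satisfy $|\sigma|\le m$ and $T\le3\cdot4^m(2N+2)$. Hence some pair $(\sigma,T)$ is shared by
$$
M\ge e^{(h-O(\varepsilon))N}
$$
good values. Here and below the implied constants depend neither on $\varepsilon$ nor on $N$, and $N$ is large.

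For these $M$ values consider the maps $\tilde F=F\circ S^{-\sigma}\colon\HH\to\Delta$. Every point of $S^{-\sigma}(\Delta)$ is joined to $0$ by a chain of $O(m)$ disks whose doubles lie in $\Omega$. So (c) and the Koebe Distortion Theorem give
$$
|\tilde F'|\ge e^{-(\chi+O(\varepsilon))N}\quad\text{on }\Delta .
$$
Conjugation by $S^{m-\sigma}$ turns $\tilde F$ into the map \eqref{branch_eq} on the half-plane $S^{m-\sigma}(\HH)$. By Lemma~\ref{free_lemma}, we have obtained $M$ different words of length $T$. Each of them maps the disk $\Delta'=S^{m-\sigma}(\Delta)$ into a compact subset of $\Delta'$ and satisfies the same derivative bound.

It remains to return to the polynomial. By Lemma~\ref{convergence_lemma}, the maps $g_k$ have inverse branches $\pm v_k$ on $\C\setminus\R$ that converge to $\pm u$ locally uniformly. Replace $u$ by $v_k$ in our $M$ words. For large $k$ we get $M$ inverse branches of $g_k^{\circ T}$ that map $\overline{\Delta'}$ to pairwise disjoint subsets of $\Delta'$, with the derivative bound worsened by at most a factor of $2$. Their limit set is an expanding Cantor set for $g_k^{\circ T}$. By Bowen's formula \cite{Bow79}, its dimension is at least
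$$
\frac{\log M}{(\chi+O(\varepsilon))N}\ge\frac{h-O(\varepsilon)}{\chi+O(\varepsilon)} .
$$
Since $g_k$ is linearly conjugate to an iterate of $p$, the forward orbit under $p$ of the rescaled Cantor set is a hyperbolic subset of $J_\feig$. Let $\varepsilon\to0$.
\end{proof}

\section{A system with eight types of blocks}\label{system_sec}

Define points $z_1,\dots,z_8$ in the closed first quadrant by $z_s^2=U(y_s)$, where $y_s$ is given in Table~\ref{points_table}. Thus $g(z_s)=y_s$. Put $d_s=\log|g'(z_s)|$.

\begin{table}[ht]
\begin{tabular}{c|c|l|c}
$s$ & $y_s$ & \hfil$z_s$ & $d_s$\\ \hline
1 & $0$               & $0.8324$           & $0.809$\\
2 & $-z_1$            & $1.1678$           & $0.967$\\
3 & $\alpha z_1$      & $0.8266\,i$        & $0.991$\\
4 & $-z_3$            & $0.8781+0.3443\,i$ & $0.965$\\
5 & $-\alpha z_3$     & $0.9958+0.7160\,i$ & $1.361$\\
6 & $-z_5$            & $1.2295+0.2641\,i$ & $1.049$\\
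7 & $\bar z_5$        & $0.4765+0.4891\,i$ & $0.750$\\
8 & $\alpha\bar z_4$  & $0.2858+0.9168\,i$ & $1.163$
\end{tabular}
\vspace{3mm}
\caption{The eight points.}\label{points_table}
\end{table}

Choose a type $s\in\{1,\dots,8\}$ with probability $k_s/50$, where $k_s$ is given in Table~\ref{blocks_table}. Independently, choose an integer $j\ge0$ with probability $q_j=\frac57\left(\frac27\right)^j$. Our random block is
$$
f=\pm\lambda^jV_s,
$$
where the factor $\pm\lambda^j$ is absorbed into the outer elementary map of $V_s$. All signs, including the one inside $V_s$, are independent and uniformly distributed.

\begin{table}[ht]
\begin{tabular}{c|l|r|r|c|l}
$s$ & \hfil$V_s$ & $k_s$ & $\sigma_s$ & $w_s$ & \hfil$L_s$\\ \hline
1 & $\lambda A$                     & 12 & $1$  & $\lambda z_1$ & $d_1$\\
2 & $\lambda B$                     & 4  & $1$  & $\lambda z_2$ & $d_1+d_2$\\
3 & $C$                             & 6  & $0$  & $\lambda z_3$ & $d_1+d_3$\\
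4 & $\lambda A\circ(\pm\alpha C)$   & 4  & $0$  & $\lambda z_4$ & $d_1+d_3+d_4$\\
5 & $\lambda A\circ(\pm\alpha^2 C)$ & 9  & $-1$ & $\lambda z_5$ & $d_1+d_3+d_5$\\
6 & $\lambda B\circ(\pm\alpha^2 C)$ & 3  & $-1$ & $\lambda z_6$ & $d_1+d_3+d_5+d_6$\\
7 & $\lambda A\circ(\pm\alpha^3 C)$ & 8  & $-2$ & $z_7$         & $d_1+d_3+d_5+d_7$\\
8 & $\alpha C\circ(\pm\alpha C)$    & 4  & $-2$ & $z_8$         & $d_1+d_3+d_4+d_8$
\end{tabular}
\vspace{3mm}
\caption{The blocks; $\sigma_s$ is the sum of the exponents in $V_s$.}\label{blocks_table}
\end{table}

\begin{lemma}\label{system_lemma}
Given $s$ and $j$, the point $f(0)$ is uniformly distributed on $\{\pm\lambda^jw_s,\pm\lambda^j\bar w_s\}$, and $|f'(0)|=\lambda^{j+\sigma_s}e^{-L_s}$. The random block $f$ is a balanced system with $L=\frac1{50}\sum k_sL_s$.
\end{lemma}

\begin{proof}
We have $A(0)=z_1$, $B(0)=z_2$ and $C(0)=\lambda z_3$. The relations
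$$
g(A(w))=w,\qquad g(B(w))=-A(w),\qquad g(\alpha C(w))=\alpha A(w)
$$
and the chain rule give $w_s$ and $L_s$ for $s\ne7$. For $s=7$ we use \eqref{functional_eq}, which gives $\lambda u(\alpha^2z_3)=u(z_5)=\bar z_7$ and $|u'(\alpha^2z_3)|=e^{-d_5-d_7}$. Since $C(0)$ is purely imaginary, changing the inner sign replaces $V_s(0)$ by $\pm\overline{V_s(0)}$ and preserves $|V_s'(0)|$. This proves the first claim and condition (3) of Definition~\ref{system_def}.

Condition (1) holds because the blocks with two terms begin with a map of negative exponent, and the blocks with one term do not. Condition (2) holds because $\E j=2/5$ and $\frac1{50}\sum k_s\sigma_s=-2/5$. This also gives the formula for $L$, and condition (4) is clear.
\end{proof}

\section{The numerical estimates}\label{numerics_sec}

\subsection{The eight points}

To check Table~\ref{points_table}, substitute each listed value of $z_s$ into $G_0(z^2)$. All the squares lie in the interior of $X$, and the result is within $3\cdot10^{-4}$ of the value of $y_s$ computed from the earlier rows. By Lemma~\ref{lanford_lemma}, the residual for $g$ is at most $5\cdot10^{-4}$, and the nearby solution belongs to the branch $U$. The error in $z_s$ is at most this residual plus the error in $y_s$, divided by the minimum of $|g'|$ on the disk of radius $5\cdot 10^{-4}$ about the listed point. For $s=1,\dots,8$ these minima exceed
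$$
2.2,\quad 2.6,\quad 2.6,\quad 2.6,\quad 3.8,\quad 2.8,\quad 2.1,\quad 3.1 .
$$
Going down the table, we find that every $z_s$ is correct to within $5\cdot10^{-4}$. As $g'(z)=2zG'(z^2)$, every $d_s$ is then correct to within $2\cdot10^{-3}$.

\subsection{The moments}

By Lemma~\ref{system_lemma}, the three integrals in \eqref{kappa_eq} are the averages, with weights $k_s/50$, of the numbers
$$
\mu_{1,s}=\sum_{j\ge0}q_j\Re\Xi_{j,s},\qquad
\mu_{2,s}=\sum_{j\ge0}q_j\Re\bigl(\Xi_{j,s}^2\bigr),\qquad
\mu_{3,s}=\sum_{j\ge0}\frac{q_j|\Xi_{j,s}|^3}{1-|\Xi_{j,s}|},
$$
where $\Xi_{j,s}=\Xi(\lambda^jw_s)$. These numbers are listed in Table~\ref{moments_table}. Since $|\Xi(w)|\le|w|^2/2$ for $|w|\le\lambda^3$, the terms with $j\ge3$ contribute less than $10^{-4}$. Near all the points $\lambda^jw_s$ we have $|\Xi|<1/4$ and $|\Xi'|<3/4$. Hence each $\mu_{1,s}$, $\mu_{2,s}$, $\mu_{3,s}$ is correct to within $5\cdot10^{-4}$.

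\begin{table}[ht]
\begin{tabular}{c|l|r|r|r}
$s$ & \hfil$\Xi(w_s)$ & $10^4\mu_{1,s}$ & $10^4\mu_{2,s}$ & $10^4\mu_{3,s}$\\ \hline
1 & $\phantom{-}0.0547$           & $408$   & $21$   & $1$\\
2 & $\phantom{-}0.1218$           & $904$   & $106$  & $15$\\
3 & $-0.0443$                     & $-333$  & $14$   & $1$\\
4 & $\phantom{-}0.0459+0.0518\,i$ & $343$   & $-4$   & $3$\\
5 & $\phantom{-}0.0119+0.1099\,i$ & $95$    & $-86$  & $11$\\
6 & $\phantom{-}0.1201+0.0747\,i$ & $893$   & $64$   & $24$\\
7 & $-0.0704+0.1712\,i$           & $-509$  & $-176$ & $56$\\
8 & $-0.2296+0.0897\,i$           & $-1749$ & $323$  & $142$\\ \hline
\multicolumn{2}{c|}{sum with weights $k_s$} & $352$ & $46$ & $1277$
\end{tabular}
\vspace{3mm}
\caption{The moments. The weights were chosen to make the first two sums small.}\label{moments_table}
\end{table}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{main_theorem}]
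The tabulated values give $\sum k_sL_s=126.751$, and each $L_s$ has at most four terms. Allowing for the errors above, we obtain
$$
L\le\frac{126.751}{50}+4\cdot 2\cdot10^{-3}<2.544
$$
and
$$
\kappa\le\frac{9\cdot352+7\cdot46+7\cdot1277}{50\cdot10^4}+(9+7+7)\cdot5\cdot10^{-4}<0.037 .
$$
Different choices of $s$, $j$ and the signs give different blocks, and the mean number of signs is $78/50$. Therefore
\begin{align*}
h&=-\sum_{s=1}^8\frac{k_s}{50}\log\frac{k_s}{50}+\left(\log\frac75+\frac25\log\frac72\right)+\frac{78}{50}\log2\\
&>1.9737+0.8375+1.0813>3.892 .
\end{align*}
By Theorem~\ref{inequality_theorem}, $\hypd(J_\feig)\ge3.892/2.581>3/2$.
\end{proof}

\appendix

\section{Technical statements}

\begin{proof}[Proof of Lemma~\ref{lanford_lemma}]
Lanford's estimates \cite[p.~430]{Lan82}, restated in \cite[Section~2]{HS14}, give
$$
G(t)=G_1(t)+t\,\eta\left(\frac{t-1}{2.5}\right),\qquad|t-1|<2.5 .
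$$
Here $\eta$ is a power series whose coefficients have moduli adding up to at most $4\cdot10^{-5}$, and $G_1$ is the polynomial of degree ten given by \cite[Table~1]{Lan82}. The polynomial $G_0$ is obtained from $G_1$ by rounding to seven decimal places and dropping the last three coefficients, whose moduli are less than $10^{-7}$, $3\cdot10^{-8}$ and $3\cdot10^{-10}$. On $X$ this changes the value by less than $6\cdot10^{-5}$ and the derivative by less than $2.2\cdot10^{-4}$. The term containing $\eta$ is at most $8\cdot10^{-5}$ on $X$, and its derivative is at most $1.1\cdot10^{-4}$. This proves the two inequalities.

On $X$ we have $|G_0'(t)-G_0'(0)|<0.87$, so $\Re G'<0$. As $X$ is convex, $G$ is injective on $X$. Being real on the real axis, it sends non-real points of $X$ to non-real points. Moreover, $G([-1,2])\subset(-1.5,2.7)$. Thus $U\circ G$ is defined on $X$, and it is the identity by analytic continuation.
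\end{proof}

\begin{lemma}\label{convergence_lemma}
The inverse of $g_k|_{[0,1]}$ extends from $(0,1)$ to a holomorphic function $v_k$ on $(\C\setminus\R)\cup(0,1)$, and $v_k\to u$ locally uniformly on this domain.
\end{lemma}

\begin{proof}
The extension exists because all critical values of the polynomial $g_k$ are real. Since $g_k$ is real, $v_k$ sends non-real points to non-real points, so it omits $\R\setminus(0,1)$. By Montel's theorem the functions $v_k$ form a normal family. By (F1) they converge to $u$ on $(0,1)$, and hence on the whole domain.
\end{proof}

\end{document}
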